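# Doubling minimizers on ℝ^d: a short proof with one test function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benito F. de la Cigoña, Cabrera Linares, Conde Alonso and Tradacete proved that, up to scalars, Lebesgue measure is the only measure of least doubling constant on the line and on the $\ell^p$ planes. They also proved that in Euclidean spaces of dimension at least three the minimizers form an infinite-dimensional cone. We give a short self-contained proof. Uniqueness is obtained on the line and on every normed plane at once, by integrating a truncated paraboloid against the measure. The uniqueness argument uses no derivatives, no absolute continuity theorem and no Liouville theorem.

## 1. Introduction

Throughout, $B(x,r)$ denotes an open ball. A Borel measure $\mu$ on a metric space $X$ is *doubling* if it is positive and finite on balls and

$$
C_\mu=\sup_{x\in X,\ r>0}\frac{\mu(B(x,2r))}{\mu(B(x,r))}<\infty .
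$$

It is a *minimizer* if $C_\mu$ equals $C_X=\inf_\nu C_\nu$, where the infimum is over all doubling measures on $X$.

**Theorem 1.**

(a) *For $d\in\{1,2\}$ and any norm on $\mathbb R^d$, the minimizers are exactly the positive multiples of Lebesgue measure.*

(b) *For $d\ge3$ and the Euclidean norm, the minimizers form an infinite-dimensional convex cone.*

With (a) restricted to the $\ell^p$ norms, $1\le p\le\infty$, this is the main theorem (Theorem A) of Benito F. de la Cigoña, Cabrera Linares, Conde Alonso and Tradacete [1].

### Previous work

The proof in [1] is the only one I know. It starts from the value $C_{\mathbb R^d}=2^d$, which Soria and Tradacete [8, Proposition 5.1] obtained by a packing argument. In the plane it then has four stages:

1. A theorem of Sjödin [7], extending one of Jonsson [3], shows that a minimizer has a density.
2. Mollification preserves minimizers, and a limiting argument reduces the problem to smooth densities.
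3. A Taylor expansion shows that a smooth minimizing density is superharmonic.
4. Liouville's theorem for nonnegative superharmonic functions shows that the density is constant.

The line is treated separately, by discretizing and using uniqueness on $\mathbb Z$. For the planar $\ell^1$ and $\ell^\infty$ norms, [1] also gives a discretization proof, which rests on recurrence of the random walk on $\mathbb Z^2$.

The scheme of stages 2–4 was used earlier by Zbarsky [9], extending work of Korry [4]. He showed that bounded fixed points of the centered maximal operator of any norm are constant when $d\le2$. One can avoid stage 1 by mollifying the measure itself, but the resulting proof still needs stages 2–4 and leaves the decisive step to Liouville's theorem.

### What is new

The new contribution is the proof of (a). It removes all four stages and the discretization. Its tools are Tonelli's theorem, monotone convergence and the expansion of $|y+rz|^2$. It treats both dimensions and all norms together, and it gives $C_{\mathbb R^d}=2^d$ along the way.

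The underlying ideas are classical. The exchange of integrals in (1) is familiar from Christensen's work on uniformly distributed measures [2]. Subtracting an infimum is the usual way to pass from a Harnack inequality to a Liouville theorem. Rescaled cutoffs are the basis of the test function method of Mitidieri and Pohozaev [6]. The simplification comes from applying these ideas directly to the doubling inequality, without first turning it into a differential inequality.

Part (b) is the easy half. We use the examples of [1] and verify them by one integration by parts.

The whole proof of Theorem 1 is in Section 2. An independent appendix gives short proofs of the other two principal results of [1]. No result from the references is used in any proof.

## 2. Proof of Theorem 1

Let $\|\cdot\|$ be the given norm on $\mathbb R^d$, let $K=B(0,1)$ be its unit ball, and let $|\cdot|$ be the Euclidean norm. Normalize Lebesgue measure $\lambda$ so that $\lambda(K)=1$. For a locally finite Borel measure $\mu$ and a continuous function $\varphi\ge0$, put

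$$
m_r(x)=\frac{\mu(B(x,r))}{r^d},
\qquad
A_r\varphi(y)=\frac1{r^d}\int_{B(y,r)}\varphi\,d\lambda=\int_K\varphi(y+rz)\,d\lambda(z).
$$

Since $y\in B(x,r)$ if and only if $x\in B(y,r)$, Tonelli's theorem gives

$$
\int \varphi\, m_r\,d\lambda=\int A_r\varphi\,d\mu. \tag{1}
$$

### Step 1. A minimizer dominates its averages

Let $\mu$ be doubling and put $\theta=2^{-d}C_\mu$, so that $m_{2r}\le\theta m_r$. For every nonzero $\varphi\ge0$ in $C_c(\mathbb R^d)$, iteration and (1) give

$$
0<\int\varphi\,m_r\,d\lambda\le\theta^n\int A_{r/2^n}\varphi\,d\mu .
$$

As $n\to\infty$, the last integral tends to $\int\varphi\,d\mu$, because $\varphi$ is uniformly continuous with compact support. Hence $\theta\ge1$. Since $C_\lambda=2^d$, the least doubling constant is $2^d$. The minimizers are therefore exactly the nonzero locally finite measures such that

$$
m_{2r}\le m_r\qquad\text{for all } r>0. \tag{2}
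$$

In particular, they form a convex cone containing $\lambda$. For a minimizer, the same limit with $\theta=1$ gives $\int\varphi\,m_r\,d\lambda\le\int\varphi\,d\mu$ for every such $\varphi$. That is,

$$
\mu-m_r\lambda\ \text{ is a nonnegative measure for all } r>0. \tag{3}
$$

### Step 2. Subtract the infimum

Let $\mu$ be a minimizer and let $c=\inf_{x,r}m_r(x)$. By (3), $\mu\ge c\lambda$. Replace $\mu$ by the nonnegative measure $\mu-c\lambda$. This subtracts $c$ from every $m_r$, so (2) and (3) still hold, and now $\inf_{x,r}m_r(x)=0$. To prove (a), we must show that this new measure is zero when $d\le2$.

Fix $x$ and $r$. Given $R\ge\max(r,\|x\|)$, choose $n\ge1$ with $2R\le2^nr<4R$. Then $B(0,R)\subset B(x,2^nr)$, so by (2),

$$
\mu(B(0,R))\le(4R)^d\,m_{2^nr}(x)\le(4R)^d\,m_r(x).
$$

Since $m_r(x)$ can be chosen arbitrarily small,

$$
\mu(B(0,R))=o(R^d)\qquad(R\to\infty). \tag{4}
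$$

By equivalence of norms, the same holds for Euclidean balls.

### Step 3. Test against a truncated paraboloid

Fix $r>0$, and put

$$
\varphi_R(y)=\max\Bigl\{1-\frac{|y|^2}{R^2},\,0\Bigr\},
\qquad
\sigma=\int_K|z|^2\,d\lambda(z).
$$

Since $K=-K$, the cross term in $|y+rz|^2$ integrates to zero over $K$. Hence

$$
A_r\varphi_R(y)\ge\int_K\Bigl(1-\frac{|y+rz|^2}{R^2}\Bigr)d\lambda(z)
=1-\frac{|y|^2}{R^2}-\frac{\sigma r^2}{R^2}.
$$

Thus $\varphi_R-A_r\varphi_R\le\sigma r^2/R^2$ on $\{|y|<R\}$. Elsewhere $\varphi_R=0$, so $\varphi_R-A_r\varphi_R\le0$. By (1) and (4),

$$
\int\varphi_R\,d(\mu-m_r\lambda)
=\int(\varphi_R-A_r\varphi_R)\,d\mu
\le\frac{\sigma r^2}{R^2}\,\mu(\{|y|<R\})
=o(R^{d-2}). \tag{5}
$$

Suppose that $d\le2$ and let $R\to\infty$. The right side of (5) tends to zero, while $\varphi_R\uparrow1$. By monotone convergence, the nonnegative measure $\mu-m_r\lambda$ has total mass zero. So

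$$
\mu=m_r\lambda\qquad\text{for every } r>0 .
$$

But $m_r\le r^{-d}\mu(B(0,2r))$ on $B(0,r)$. By (4), $m_r\to0$ uniformly on bounded sets as $r\to\infty$. Hence $\mu=0$, which proves (a).

### Step 4. The examples for d ≥ 3

Now let $K$ be the Euclidean unit ball, and let $u\ge 0$ be smooth. The function $\frac12(1-|z|^2)$ vanishes on $\partial K$ and has gradient $-z$. Integration by parts therefore gives

$$
\frac{d}{dr}A_ru(x)
=\int_K z\cdot(\nabla u)(x+rz)\,d\lambda(z)
=\frac r2\int_K(1-|z|^2)\,(\Delta u)(x+rz)\,d\lambda(z). \tag{6}
$$

For $0<\alpha\le(d-2)/2$, the function $u_\alpha(x)=(1+|x|^2)^{-\alpha}$ satisfies

$$
\Delta u_\alpha(x)=-2\alpha\,\frac{d+(d-2-2\alpha)|x|^2}{(1+|x|^2)^{\alpha+2}}<0 .
$$

For the measure $u_\alpha\lambda$ we have $m_r=A_ru_\alpha$, which decreases in $r$ by (6). So (2) holds, and $u_\alpha\lambda$ is a minimizer.

The functions $u_\alpha$ are linearly independent: in a nontrivial finite linear combination, the nonzero term with the smallest $\alpha$ dominates as $|x|\to\infty$. The cone of minimizers is therefore infinite-dimensional. This proves (b). ∎

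## 3. Remarks

**Liouville's theorem is a consequence.** If $u\ge0$ is smooth on $\mathbb R^2$ and $\Delta u\le0$, then $u\lambda$ satisfies (2) by (6). Part (a) then shows that $u$ is constant. So the argument above reproves the result on which the earlier proof depends.

**Why the threshold is two.** For any norm in any dimension, Step 2 writes a minimizer as $c\lambda+\nu$, where $\nu\ge0$ and $\nu(B(0,R))=o(R^d)$. Step 3 only needs the upper bound in (5) to tend to zero along a sequence of radii. Hence either $\nu=0$ or

$$
\liminf_{R\to\infty}R^{-2}\,\nu(B(0,R))>0 .
$$

The two growth conditions are incompatible when $d\le2$. In Euclidean space with $d\ge3$, the example $u_{(d-2)/2}\lambda$ shows that the exponent $2$ is sharp. We do not address the question, raised in [1], of whether nonconstant minimizers exist for non-Euclidean norms when $d\ge3$.

## Appendix. The other two principal results of [1]

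Here $\rho$ denotes the metric of $X$, and $o\in X$ is a base point.

The first result is Theorem B of [1], whose proof there is credited to E. Malinnikova. We keep the double counting from that proof, which is the discrete form of (1). An exponential weight replaces the truncation and iteration.

**Theorem 2.** *Let $X$ be a connected, locally finite graph, with its path metric, that carries a doubling measure. If the cardinality $V(r)$ of $B(x,r)$ does not depend on $x$, then the counting measure is a minimizer.*

*Proof.* Let $\mu$ be doubling, let $\varepsilon>0$, and put $w(x)=e^{-\varepsilon\rho(o,x)}$. Doubling implies that $\mu(B(o,R))$ grows at most polynomially in $R$, so $I=\int w\,d\mu$ is positive and finite. The sum

$$
\sum_x w(x)\,\mu(B(x,r))=\sum_y\mu(\{y\})\sum_{x\in B(y,r)}w(x)
$$

lies between $e^{-\varepsilon r}V(r)I$ and $e^{\varepsilon r}V(r)I$, by the triangle inequality. Summing the doubling inequality against $w$ therefore gives

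$$
e^{-2\varepsilon r}\,V(2r)\le C_\mu\, e^{\varepsilon r}\,V(r).
$$

Letting $\varepsilon\to0$ yields $V(2r)/V(r)\le C_\mu$ for every $r$ and every doubling $\mu$. ∎

The second result is Theorem 1.1 of [1], proved there with dyadic cubes and a small-boundary estimate. Weak compactness suffices. This is a standard device for doubling measures; compare [5].

**Theorem 3.** *A complete metric space that carries a doubling measure carries a minimizer.*

*Proof.* Let $\nu$ be doubling and let $R,\delta>0$. Choose $k\ge0$ with $2^k\delta\ge2R$. Every ball of radius $\delta$ centered in $B(o,R)$ lies in $B(o,R+\delta)$ and has measure at least $C_\nu^{-k}\nu(B(o,R))$. So a disjoint family of such balls is finite. Thus balls are totally bounded and, by completeness, closed balls are compact.

Choose doubling measures $\mu_n$ with $C_{\mu_n}\to C_X$ and $\mu_n(B(o,1))=1$. By doubling, their masses on each fixed ball are bounded uniformly in $n$. By weak-* compactness for Radon measures, there are a subsequence and a locally finite measure $\mu$ such that $\int f\,d\mu_n\to\int f\,d\mu$ for all $f\in C_c(X)$. In particular, $\mu(B(o,2))\ge1$.

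Given $x\in X$ and $0<s<t<r$, choose $f,g\in C_c(X)$ with

$$
\mathbf 1_{B(x,2s)}\le f\le\mathbf 1_{B(x,2t)},
\qquad
\mathbf 1_{B(x,t)}\le g\le\mathbf 1_{B(x,r)} .
$$

Then $\int f\,d\mu_n\le C_{\mu_n}\int g\,d\mu_n$. Passing to the limit gives $\mu(B(x,2s))\le C_X\,\mu(B(x,r))$. Letting $s\uparrow r$, we obtain

$$
\mu(B(x,2r))\le C_X\,\mu(B(x,r)).
$$

Since $\mu\ne0$, iterating this inequality shows that every ball has positive measure. Hence $\mu$ is a minimizer. ∎

## References

[1] F. Benito F. de la Cigoña, F. Cabrera Linares, J. M. Conde Alonso and P. Tradacete, *Minimizing measures for the doubling condition*, arXiv:2509.10943.

[2] J. P. R. Christensen, *On some measures analogous to Haar measure*, Math. Scand. 26 (1970), 103–106.

[3] A. Jonsson, *Measures satisfying a refined doubling condition and absolute continuity*, Proc. Amer. Math. Soc. 123 (1995), 2441–2446.

[4] S. Korry, *Fixed points of the Hardy–Littlewood maximal operator*, Collect. Math. 52 (2001), 289–294.

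[5] J. Luukkainen and E. Saksman, *Every complete doubling metric space carries a doubling measure*, Proc. Amer. Math. Soc. 126 (1998), 531–534.

[6] E. Mitidieri and S. I. Pohozaev, *A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities*, Proc. Steklov Inst. Math. 234 (2001), 1–362.

[7] T. Sjödin, *On s-sets and mutual absolute continuity of measures on homogeneous spaces*, Manuscripta Math. 94 (1997), 169–186.

[8] J. Soria and P. Tradacete, *The least doubling constant of a metric measure space*, Ann. Acad. Sci. Fenn. Math. 44 (2019), 1015–1030.

[9] S. Zbarsky, *Lower bounds and fixed points for the centered Hardy–Littlewood maximal operator*, arXiv:1908.08487.
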